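# A short proof of existence and uniqueness of the saddle-shaped solution of the nonlocal Allen–Cahn equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felipe-Navarro and Sanz-Perela proved that the integro-differential Allen–Cahn equation in $\mathbb R^{2m}$ has exactly one saddle-shaped solution. We give a short proof under slightly weaker hypotheses. One barrier, made of two bump functions, bounds every positive supersolution from below, and this bound gives both uniqueness and existence. The uniqueness proof uses no outside result. The existence proof uses only linear Schauder theory in the whole space. The asymptotic behavior of the solution, which was the main ingredient of the original proof, becomes a consequence.

## 1. Introduction

Let $n=2m\ge2$. For $x=(x',x'')\in\mathbb R^m\times\mathbb R^m$ put
$$x^\star=(x'',x'),\qquad d(x)=\frac{|x'|-|x''|}{\sqrt2},\qquad \mathcal O=\{d>0\},\qquad \mathcal I=\{d<0\}.$$
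The function $d$ is the signed distance to the Simons cone $\{d=0\}$. Let $\mathcal S$ be the space of Borel functions $w$ that depend only on $(|x'|,|x''|)$ and satisfy $w(x^\star)=-w(x)$. Such functions vanish on the cone and are determined by their values in $\mathcal O$.

Fix $\gamma\in(0,1)$ and let
$$Lw(x)=\mathrm{p.v.}\int_{\mathbb R^n}\big(w(x)-w(y)\big)K(x-y)\,dy .$$
We make two assumptions.

**(K)** $K(z)=k(|z|^2)$ with $k$ convex, and $\lambda|z|^{-n-2\gamma}\le K(z)\le\Lambda|z|^{-n-2\gamma}$ for some $0<\lambda\le\Lambda$.

**(F)** On $[-1,1]$, $f$ is odd and Lipschitz with constant $\ell$. Moreover $f(1)=0$, and $g(\xi)=f(\xi)/\xi$ is strictly decreasing on $(0,1]$.

In particular $f>0$ on $(0,1)$. A *saddle solution* is a continuous $u\in\mathcal S$ with $0<u\le1$ in $\mathcal O$ and $Lu=f(u)$ at every point. The bound $|u|\le1$ is the standing convention of [FS2, §2.1]. The Appendix shows that it is automatic for bounded solutions if $f<0$ on $(1,\infty)$, and that in general uniqueness fails without it.

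**Theorem 1.** *Under (K) and (F) there is exactly one saddle solution $u$. It satisfies $|u|<1$ and belongs to $C^\beta(\mathbb R^n)$ for some $\beta>2\gamma$.*

Throughout, $C^\beta$ is the space of functions with finite global Hölder norm.

### Previous results

For the Laplacian, the theorem is due to Dang, Fife and Peletier [DFP] in the plane. In all even dimensions, existence and asymptotics are due to Cabré and Terra [CT1, CT2], and uniqueness to Cabré [Ca]. For the fractional Laplacian, Cinti [Ci1, Ci2] proved existence and asymptotics, and Felipe-Navarro and Sanz-Perela [FS0] proved uniqueness. These three papers use the extension problem.

For general kernels, the best result I know is [FS2, Theorem 1.2], whose existence part first appeared in [FS1]. It is Theorem 1 for $k$ strictly convex and for $f\in C^1$ odd, strictly concave on $(0,1)$, with $f(1)=0$. These hypotheses imply (K) and (F). I know of no later, simpler proof.

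In [FS2], uniqueness follows from a maximum principle for the linearized operator and from the asymptotic behavior of saddle solutions. The asymptotic behavior rests on:

- a Liouville theorem, proved with a Harnack inequality and a parabolic maximum principle;
- one-dimensional symmetry in a half-space, proved with an ABP estimate, moving planes and sliding;
- a stability argument and the theory of layer solutions [CP].

The existence proof there uses a first odd eigenfunction, Dirichlet problems in balls, and boundary regularity.

### What is new

The contribution is the proof, which uses none of the tools just listed and no lemma of [FS1] or [FS2]. Its main step is Lemma 3, which obtains directly the uniform positivity that [FS2] deduces from the asymptotics. We also reprove the kernel inequality of [FS1] in a few lines (Lemma 1). Theorem 1 is proved in Sections 2–5. Section 6 then recovers the second main result of [FS2], on asymptotics.

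Several ideas are classical:

- Comparing one solution with multiples of another goes back to Krasnosel'skii [Kr].
- Treating a narrow region separately from one where the solution is uniformly positive appears in [Ca, FS2, BG].
- Lower bounds by compactly supported barriers appear in [BCN], and adding a distant bump is a standard way to build nonlocal subsolutions.
- Lemma 2 is a maximum principle of Omori–Yau type. See [GMZ] for a similar argument with functions odd across a hyperplane.

## 2. Two maximum principles

The constants $c,C>0$ depend only on $n,\gamma,\lambda,\Lambda$. We use the following property of $d$.

**(G)** $d$ is $1$-Lipschitz. For every $x$ and $\rho>0$ there are points $x^\pm$ with $|x^\pm-x|\le2\rho$ and $d(x^\pm)=d(x)\pm\rho$.

To find $x^\pm$, lengthen $x'$ or $x''$ by $\sqrt2\rho$.

For $x\in\mathcal O$ put $\kappa(x)=\int_{\mathcal I}K(x-y)\,dy$. The set $\mathcal I$ misses $B_{d(x)}(x)$. By (G) with $\rho=2d(x)$, it contains a ball of radius $d(x)$ inside $B_{5d(x)}(x)$. Hence
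$$c\,d(x)^{-2\gamma}\le\kappa(x)\le C\,d(x)^{-2\gamma}.\tag{1}$$
For regular $w$ we also use the formula
$$Lw(x)=\tfrac12\int\big(2w(x)-w(x+z)-w(x-z)\big)K(z)\,dz.\tag{2}$$

**Lemma 1.** *Let $w\in\mathcal S$ with $w(y)/(1+|y|)^\gamma$ bounded. If $w\ge0$ in $\mathcal O$ and $w(x)=0$ at some $x\in\mathcal O$, then $Lw(x)\in[-\infty,0]$.*

*Proof.* By oddness and monotone convergence,
$$-Lw(x)=\int_{\mathcal O}w(y)K(x-y)\,dy-\int_{\mathcal O}w(y)K(x-y^\star)\,dy,$$
and the last integral is finite. Let $s=|x'|>t=|x''|$. The function $w$ is constant on each set $\{|y'|=\sigma,\ |y''|=\tau\}$. So it suffices to compare the means of the two kernels over this set, for $\sigma>\tau>0$ and $(\sigma,\tau)\ne(s,t)$. These means are $H(s\sigma,t\tau)$ and $H(s\tau,t\sigma)$ respectively, where
$$H(p,q)=\iint k\big(s^2+t^2+\sigma^2+\tau^2-2p\,\omega_1-2q\,\tilde\omega_1\big)\,d\omega\,d\tilde\omega$$
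and both integrals are over $\mathbb S^{m-1}$ with normalized measure.

Consider the polygon
$$Q=\{(p,q):\ |p|\le s\sigma,\ \ |q|\le s\sigma,\ \ |p|+|q|\le s\sigma+t\tau\}.$$
On $Q$ the argument of $k$ is at least $(s-\sigma)^2+(t-\tau)^2>0$, and $H$ is convex. The vertices of $Q$ arise from $(s\sigma,t\tau)$ by changing signs and swapping coordinates. These operations preserve $H$, so $H\le H(s\sigma,t\tau)$ on $Q$. Finally, $(s\tau,t\sigma)\in Q$, because $s\tau\le s\sigma$, $t\sigma\le s\sigma$ and $(s-t)(\sigma-\tau)>0$. ∎

**Lemma 2.** *Let $w\in\mathcal S$ be bounded and continuous, with $M=\sup_{\mathcal O}w>0$. Suppose that $Lw$ exists on $\mathcal O\cap\{w>0\}$. Then for every $\varepsilon>0$ there is $x\in\mathcal O$ with*
$$w(x)>M-\varepsilon\qquad\text{and}\qquad Lw(x)>M\kappa(x)-\varepsilon .$$

*Proof.* Let $h(x)=(1+|x|^2)^{\gamma/2}$. Its second differences are bounded by $C\min(|z|^2,|z|^\gamma)$, so $Lh$ is bounded by (2). For $\eta>0$, the function $w-\eta h$ attains its maximum $M_\eta$ over $\overline{\mathcal O}$ at some point $x$, and $M_\eta\to M$ as $\eta\to0$. Fix $\eta$ with $M_\eta>\max(M/2,M-\varepsilon)$ and $\eta\|Lh\|_\infty<\varepsilon$. Then $w(x)>M_\eta>0$, so $x\in\mathcal O$.

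Put $p=M_\eta+\eta h\ge M/2$ and $\chi=\operatorname{sign}d$. Lemma 1 applies to $\chi p-w$ at $x$ and gives
$$Lw(x)\ge L(\chi p)(x)=\eta Lh(x)+2\int_{\mathcal I}p(y)K(x-y)\,dy>-\varepsilon+M\kappa(x).\qquad∎$$

## 3. The lower bound

A *positive supersolution* is a continuous $u\in\mathcal S$ such that $0<u\le1$ and $Lu\ge f(u)$ in $\mathcal O$.

**Lemma 3.** *For every $\rho>0$ there is $\delta>0$ such that every positive supersolution satisfies $u\ge\delta$ on $\{d\ge\rho\}$.*

*Proof.* We shall find $\varepsilon\in(0,1/20]$ and $C_*$, independent of $u$, such that for every $a\in\mathcal O$ there is $b\in\mathcal O$ with
$$d(b)\ge(1+\varepsilon)d(a),\qquad u(a)\ge\tfrac\varepsilon2\,u(b),\qquad g(u(b))\le C_*\,d(a)^{-2\gamma}.\tag{3}$$
This suffices. Choose $D$ with $C_*D^{-2\gamma}\le g(1/2)$. If $d(a)\ge D$, then $u(b)\ge1/2$, and so $u(a)\ge\varepsilon/4$. By induction on $j$, the first two inequalities in (3) then give $u\ge(\varepsilon/2)^j\,\varepsilon/4$ on $\{d\ge(1+\varepsilon)^{-j}D\}$.

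*The barrier.* Fix $\varphi\in C_c^\infty(B_1)$ with $0\le\varphi\le1$ and $\varphi=1$ on $B_{1/2}$. Let $r=\varepsilon d(a)$. By (G), choose $z$ with $|z-a|\le4r$ and $d(z)=d(a)+2r$. Set
$$\psi=\varphi_1+\varepsilon\varphi_2,\qquad \varphi_1(y)=\varphi\Big(\frac{y-z}{r}\Big),\qquad \varphi_2(y)=\varphi\Big(\frac{y-a}{10r}\Big).$$
Then $0\le\psi\le2$, and $\psi\ge\varepsilon$ on $B_{5r}(a)\supset B_r(z)$. The support of $\psi$ lies in $B_{10r}(a)$, where $d\ge d(a)/2$. By (1) and (2), in this ball
$$\kappa\le C\varepsilon^{2\gamma}r^{-2\gamma},\qquad |L\varphi_1|+|L\varphi_2|\le Cr^{-2\gamma}.\tag{4}$$

*Touching.* Let $\mu>0$ be the largest number with $\mu\psi\le u$ in $\mathcal O$. Equality holds at some $b\in B_{10r}(a)$. Let $w\in\mathcal S$ equal $(u-2\mu)^+$ in $\mathcal O$. Checking $\mathcal O$ and $\mathcal I$ separately, we see that
$$u-\mu\psi\ \ge\ w-2\mu\mathbf 1_{\mathcal I}\quad\text{in }\mathbb R^n,$$
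and both sides vanish at $b$. Hence $L(u-\mu\psi)(b)\le Lw(b)+2\mu\kappa(b)$. Lemma 1 gives $Lw(b)\le0$, so
$$0\le f(u(b))\le Lu(b)\le\mu\big(L\psi(b)+2\kappa(b)\big).\tag{5}$$

*Locating $b$.* Suppose $b\notin B_r(z)$. Since $|b-y|\le15r$ for $y\in B_r(z)$,
$$L\varphi_1(b)=-\int\varphi_1(y)K(b-y)\,dy\le-cr^{-2\gamma}.$$
Then (4) and (5) give $0\le-c+C\varepsilon+C\varepsilon^{2\gamma}$. Fix $\varepsilon$ so small that this is false.

Thus $b\in B_r(z)$, and $d(b)\ge d(a)+r=(1+\varepsilon)d(a)$. Next, $u(a)\ge\varepsilon\mu$ and $u(b)\le2\mu$, which gives the second inequality in (3). Finally, $u(b)\ge\varepsilon\mu$, while $f(u(b))\le C\mu r^{-2\gamma}$ by (4) and (5). Dividing gives the third, with $C_*=C\varepsilon^{-1-2\gamma}$. ∎

## 4. Uniqueness

Let $u,v$ be saddle solutions, and suppose that $v>u$ somewhere in $\mathcal O$. The function
$$M(\theta)=\sup_{\mathcal O}(\theta v-u)$$
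is continuous, $M(0)\le0$, and $M(\theta_1)>0$ for some $\theta_1\in(0,1)$. So for each small $\varepsilon>0$ there is $\theta\in(0,\theta_1)$ with $M(\theta)=\varepsilon$. Lemma 2 gives a point $x\in\mathcal O$ at which
$$0<\theta v-u\le\varepsilon,\qquad \theta f(v)-f(u)>\varepsilon\kappa-\varepsilon .$$
At this point $f(u)\ge f(\theta v)-\ell\varepsilon$. Writing $\xi=v(x)$, we obtain
$$\varepsilon\kappa(x)+\theta\xi\,\big(g(\theta\xi)-g(\xi)\big)<(\ell+1)\varepsilon.\tag{6}$$

Both terms on the left are positive, so $\kappa(x)<\ell+1$. By (1) and Lemma 3, $u(x)\ge\delta$ for some $\delta>0$ independent of $\varepsilon$. Since $\theta\xi>u(x)$, the pair $(\theta,\xi)$ lies in the compact set $[\delta,\theta_1]\times[\delta,1]$. On this set the second term of (6) has a positive minimum. This contradicts (6) for small $\varepsilon$.

Hence $v\le u$ in $\mathcal O$. Exchanging $u$ and $v$ gives $u=v$. ∎

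## 5. Existence

We use the following linear result of Dong and Kim [DK, Theorem 1.6], valid for every even kernel with the two-sided bound in (K).

**Schauder theorem.** *Let $\ell>0$ and $\alpha>0$, with $\alpha,\ \alpha+2\gamma\notin\mathbb N$. Then $L+\ell:C^{\alpha+2\gamma}(\mathbb R^n)\to C^\alpha(\mathbb R^n)$ is an isomorphism, and $\ell\|w\|_\infty\le\|(L+\ell)w\|_\infty$.*

Fix such an $\alpha\in(0,1)$. The function $F(\xi)=f(\xi)+\ell\xi$ is odd and nondecreasing on $[-1,1]$, with $F(1)=\ell$. Let $[w]$ be the $\alpha$-Hölder seminorm on $\overline{\mathcal O}$. For $w\in\mathcal S$ the seminorm on $\mathbb R^n$ is at most $2[w]$, because $w$ vanishes on the cone. Define
$$X=\{w\in\mathcal S:\ 0\le w\le1\text{ in }\mathcal O,\ [w]\le A\},\qquad Tw=(L+\ell)^{-1}F(w).$$
Inequalities between functions are understood in $\mathcal O$.

**Step 1: for large $A$, $T$ is an order-preserving map of $X$ into itself.** Since $L$ commutes with orthogonal maps, $Tw\in\mathcal S$. By Lemma 2, if $v\in\mathcal S\cap C^{\alpha+2\gamma}$ and $(L+\ell)v\le0$, then $v\le0$. So $T$ preserves order, and $Tw\ge T0=0$. The Schauder theorem gives $|Tw|\le1$ and
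$$\|Tw\|_{C^{\alpha+2\gamma}}\le C_0(1+A),\tag{7}$$
with $C_0$ independent of $A$. The interpolation inequality
$$[v]\le\frac1{2C_0}\|v\|_{C^{\alpha+2\gamma}}+C_1\|v\|_\infty$$
now gives $[Tw]\le A$ whenever $A\ge1+2C_1$.

**Step 2: iteration.** The set $X$ has a largest element $w_0$, equal to $\min(1,Ad^\alpha)$ in $\mathcal O$. Thus $Tw_0\le w_0$, and the sequence $w_j=T^jw_0$ decreases in $\mathcal O$ to some $u\in X$.

Each $w_j$ is positive in $\mathcal O$, by induction. Indeed, at a zero $x\in\mathcal O$ of $w_j$ we would have $Lw_j(x)=F(w_{j-1}(x))>0$, contrary to Lemma 1. Also, for $j\ge1$,
$$Lw_j=F(w_{j-1})-\ell w_j\ge f(w_j).$$
So these $w_j$ are positive supersolutions. Lemma 3 bounds them below uniformly in $j$, and therefore $u>0$ in $\mathcal O$.

By (7), $u\in C^{\alpha+2\gamma}$, and dominated convergence in (2) gives $Lu=f(u)$ in $\mathbb R^n$. If $u(x)=1$ at some point, then $Lu(x)>0=f(1)$, because $u\le1$ everywhere and $u<0$ in $\mathcal I$. Hence $|u|<1$. This completes the proof of Theorem 1. ∎

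## 6. A consequence: asymptotic behavior

**The half-space case.** Let $\nu$ be a unit vector in $\mathbb R^n$, now with any $n\ge1$. Replace $d$ by $x\cdot\nu$, the map $\star$ by reflection in $\nu^\perp$, and $\mathcal S$ by the Borel functions that are odd under this reflection. Let $K$ be radial and nonincreasing, with the bounds in (K).

Then (G) holds. Lemma 1 is immediate, since $K(x-y)\ge K(x-y^\star)$ for $x,y\in\mathcal O$. The rest of Sections 2–5 applies word for word. *So Theorem 1 also holds in this setting.*

A kernel satisfying (K) is nonincreasing, because $k$ is convex and tends to $0$. The one-dimensional kernel $K_1(t)=\int_{\mathbb R^{n-1}}K(\zeta,t)\,d\zeta$ is then nonincreasing in $|t|$ and comparable to $|t|^{-1-2\gamma}$. Let $u_0$ be the unique odd solution on $\mathbb R$ for this kernel with $0<u_0\le1$ on $(0,\infty)$. Under the hypotheses of [FS2], the layer solution used there has these properties, so it equals $u_0$. By Fubini's theorem in (2), $u_0(x\cdot\nu)$ solves $Lw=f(w)$ in $\mathbb R^n$. It is therefore the unique half-space solution.

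**Theorem 2.** *Assume (K) and (F). Let $u$ be the saddle solution and $U=u_0\circ d$. Then $u-U\to0$ as $|x|\to\infty$. If $f\in C^2([-1,1])$, then also*
$$\nabla u-\nabla U\to0,\qquad D^2u-u_0''(d)\,\nabla d\otimes\nabla d\to0$$
*as $|x|\to\infty$ outside the null set $Z=\{|x'|\,|x''|=0\}$. Moreover, $D^2u-D^2U\to0$ as $|x|\to\infty$ with $\min(|x'|,|x''|)\ge1$.*

This is [FS2, Theorem 1.3], with one necessary correction. The last limit is stated there without restriction. However,
$$D^2U=u_0''(d)\,\nabla d\otimes\nabla d+u_0'(d)\,D^2d,\tag{8}$$
and for $m\ge2$ the last term is unbounded near every point of $Z$. For $m=1$ it vanishes outside $Z$, and no restriction is needed.

*Proof.* We use translations and compactness, as in [CT2]. First suppose $f\in C^2$. If $u\in C^\beta$ with $\beta<2$, then $F(u)\in C^\beta$. So finitely many applications of the Schauder theorem to $(L+\ell)u=F(u)$ give $u\in C^\beta$ for some $\beta>2$. The same holds for $u_0$.

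Thus every sequence of translates of $u$ has a subsequence converging to a solution. The convergence is locally uniform in general, and in $C^2_{\rm loc}$ if $f\in C^2$.

*Far from the cone.* Let $\mu=\liminf_{d(x)\to\infty}u(x)$, which is positive by Lemma 3. Translating along a sequence that realizes $\mu$, we obtain a solution $w$ with $w\ge\mu=w(0)$. Then $f(\mu)=Lw(0)\le0$, so $\mu=1$. Hence $u\to\pm1$ as $d\to\pm\infty$. If $f\in C^2$, compactness also gives $\nabla u\to0$ and $D^2u\to0$ there. The same argument applies to $u_0$. This proves the first three limits along sequences with $|d|\to\infty$.

*Near the cone.* Let $|x_j|\to\infty$ with $d(x_j)$ bounded. Fix a unit vector $e\in\mathbb R^m$. After rotating each factor,
$$x_j=z_j+d(x_j)\nu,\qquad z_j=(r_je,r_je),\qquad \nu=(e,-e)/\sqrt2,\qquad r_j\to\infty .$$
Let $w$ be a subsequential limit of $u(z_j+\cdot)$. We have $|r_je+y'|=r_j+y'\cdot e+o(1)$, and likewise for $y''$. Hence $d(z_j+y)\to y\cdot\nu$, and Lemma 3 gives $w>0$ on $\{y\cdot\nu>0\}$.

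Since $u$ is uniformly continuous, the same expansion shows that $w$ depends only on $(y'\cdot e,\,y''\cdot e)$. Also $w(y^\star)=-w(y)$, because $z_j^\star=z_j$. Reflection in $\nu^\perp$ swaps these two coordinates, so $w$ is odd under it. By half-space uniqueness, $w(y)=u_0(y\cdot\nu)$. Evaluating at $y=d(x_j)\nu$ and using $\nabla d(x_j)=\nu$ gives the first three limits.

The last limit follows from (8), since $|D^2d|\le C/\min(|x'|,|x''|)$ and $u_0'$ vanishes at infinity. ∎

## Appendix. The convention $|u|\le1$

This appendix is not used above.

**It is automatic for the usual nonlinearities.** Suppose that $f$ is continuous on $\mathbb R$ and negative on $(1,\infty)$, as $\xi-\xi^3$ is. Let $u\in\mathcal S$ be a bounded continuous solution that is positive in $\mathcal O$, and let $M=\sup u$. Lemma 2 gives $f(M)\ge0$, so $M\le1$.

**It cannot be dropped in general.** Let $k$ be strictly convex, and let $\tilde u$ be the saddle solution for $\tilde f(\xi)=\xi-\xi^3$. For small $\theta>0$, let $v\in\mathcal S$ equal $(\tilde u-\theta)^+$ in $\mathcal O$. Where $v>0$, Lemma 1 applied to $v-\tilde u+\theta\chi$ gives
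$$Lv\le\tilde f(v+\theta)-2\theta\kappa .$$
Where $0<v\le2\theta$, Lemma 3 and (1) force $\kappa\ge2$ if $\theta$ is small, so $Lv\le-\theta$ there.

Choose a smooth odd $f$, strictly concave on $(0,\theta)$, such that
$$f(\theta)=f(1)=0,\qquad f\ge-\theta\ \text{ on }[0,2\theta],\qquad f\ge\tilde f(\cdot+\theta)\ \text{ on }[2\theta,1-\theta].$$
Then $Lv\le f(v)$ where $v>0$. Step 1 of Section 5 does not use the monotonicity of $g$, so it applies to this $f$, and $v\in X$ for large $A$. Lemma 2 applied to $v-Tv$ gives $v\le Tv$ in $\mathcal O$. By (7), the iterates $T^jv$ increase in $\mathcal O$ to a solution $u\ge v$, and $\sup u>\theta$ if $\theta$ is small.

For strictly convex $k$, the function $H$ in Lemma 1 is strictly convex, and $(s\tau,t\sigma)$ is not a vertex of $Q$. So a zero of $u$ in $\mathcal O$ would give $Lu<0=f(0)$ there. Hence $u>0$ in $\mathcal O$.

The nonlinearity $f(\theta\,\cdot)/\theta$ satisfies the hypotheses of [FS2]. For it, $u/\theta$ is a bounded solution in $\mathcal S$, positive in $\mathcal O$, and different from the solution of Theorem 1.
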